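\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand\form[1]{\langle #1\rangle}
\newcommand\Z{\mathbb{Z}}
\newcommand\Mod{\operatorname{Mod}}
\newcommand\mC{\mathcal{C}}

\begin{document}

\title[Right-angled Artin groups and chains of six curves]
{Right-angled Artin groups, curve graphs and chains of six curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim and Koberda proved that the right-angled Artin subgroups of $\Mod(S)$ are
exactly those defined by induced subgraphs of the curve graph when $S$ has
complexity at most two, and that this fails whenever $S$ has complexity at
least four. We give short proofs of both statements. The second follows from a
maximality argument that treats all surfaces at once.
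\end{abstract}
\maketitle

\section{Introduction}
\subsection{Statement of the main results}
Throughout, $S=S_{g,n}$ is the connected orientable surface of genus $g$ with
$n$ punctures. Its mapping class group is $\Mod(S)$, and its \emph{complexity}
is
\[\xi(S)=\max(3g-3+n,0).\]
A \emph{curve} is an essential, nonperipheral simple closed curve, taken up to
isotopy. Two curves \emph{cross} if their geometric intersection number is
positive, and \emph{miss} each other otherwise. The \emph{curve graph} $\mC(S)$
has the curves as vertices, with an edge between any two distinct curves that
miss each other. We use this definition in every complexity.

For a finite simplicial graph $\Gamma$, the \emph{right-angled Artin group}
$A(\Gamma)$ has one generator for each vertex and one relation $[u,v]=1$ for
each edge $\{u,v\}$. The symbol $\le$ means ``embeds in'' for groups, and
``embeds as an induced subgraph of'' for graphs. The starting point is a
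theorem of Koberda.

\begin{thm}[\cite{Koberda}, Theorem 1.1 and Proposition 7.16]\label{t:kob}
Suppose $\chi(S)<0$. Every finite graph $\Gamma\le\mC(S)$ satisfies
$A(\Gamma)\le\Mod(S)$.
\end{thm}

The purpose of this note is to give simpler proofs of the following two
theorems of Kim and Koberda about the converse.

\begin{thm}[\cite{KK16}]\label{t:low}
If $\xi(S)\le2$, then for a finite graph $\Gamma$ the conditions
$A(\Gamma)\le\Mod(S)$ and $\Gamma\le\mC(S)$ are equivalent.
\end{thm}

\begin{thm}[\cite{KK16}]\label{t:high}
If $\xi(S)\ge4$, then some finite graph $\Gamma$ satisfies
$A(\Gamma)\le\Mod(S)$ and $\Gamma\not\le\mC(S)$.
\end{thm}

We also recover the remaining theorem of their paper. A graph has
\emph{$N$--thick stars} if for every vertex $v$ there are cliques $K$ and $L$,
each with $N$ vertices, such that $K\cap L=\{v\}$.

\begin{thm}[\cite{KK16}]\label{t:thick}
Let $\xi(S)=N\ge1$. For a finite graph $\Gamma$ with $N$--thick stars,
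$A(\Gamma)\le\Mod(S)$ implies $\Gamma\le\mC(S)$.
\end{thm}

The proofs use Theorem~\ref{t:kob} and classical facts, which are stated where
they are needed. They use no result of \cite{KK16}.

\subsection{Notes and references}
Kim and Koberda first prove Theorem~\ref{t:high} in complexity four. They draw
eight curves on each of the three surfaces of that complexity, and they exclude
a seven-vertex graph from $\mC(S)$ by sorting the decompositions of $S$
determined by a four-cycle into five types. A further argument with joins then
raises the complexity. Kuno \cite{Kuno} adapted the classification to certain
handlebodies, and Katayama and Kuno \cite{KaKu21} gave examples for
nonorientable surfaces. For embeddings between right-angled Artin groups, the
corresponding phenomenon was found by Casals-Ruiz, Duncan and Kazachkov
\cite{CDK}.

Our proof keeps the key algebraic idea of \cite{KK16}, which is to send one
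generator to a product $ef$ of two commuting generators. Indeed, the graphs
$\Delta_1$ and $\Delta_0^+$ of Section~\ref{s:high} are their $\Gamma_0$ and
$\Gamma_1$, relabeled. The new point is that this substitution could be
repeated forever if Theorem~\ref{t:high} were false, and would produce
arbitrarily many disjoint curves. The only obstruction we need is therefore the
size of a multicurve. The classification, the three separate configurations and
the passage to higher complexity all become unnecessary. To start the process we
need a chain of six curves. Katayama and Kuno \cite{KaKu18} determined the
maximal length of a chain on each surface; we construct the chain we need
directly.

In \cite{KK16}, Theorems~\ref{t:low} and~\ref{t:thick} rest on a normal form for
embeddings. The given embedding is factored through a second right-angled Artin
group, its pseudo-Anosov pieces are traded for Dehn twists, and the supports of
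the generators are minimized. Oh and Park \cite{OP} recently extended the
complexity two criterion to a class of hierarchically hyperbolic groups. They
too pass through an intermediate right-angled Artin group, and then apply the
theorem on triangle-free graphs from \cite{KK13}. We never modify the embedding.
Instead we delete vertices of degree at most one, and recognize Dehn twists from
abelian subgroups of maximal rank. That way of recognizing twists
(Lemma~\ref{l:twist}) is not new. It is essentially \cite[Lemma 3]{KK14}, and a
similar rank count is applied to multi-twists in \cite{KK16}. We include its
short proof.

\section{Proof of Theorem~\ref{t:low}}\label{s:low}
We use the following standard facts about curves on a surface with $\chi(S)<0$;
see \cite{FM}.
\begin{itemize}
\item[(C1)] Two transverse simple closed curves are in minimal position if and
only if they form no bigon. In a complete hyperbolic metric, distinct simple
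closed geodesics are in minimal position.
\item[(C2)] A clique in $\mC(S)$ has at most $\xi(S)$ vertices.
\item[(C3)] Let $X\subseteq S$ be an essential one-holed torus or four-holed
sphere, where holes may be punctures. There are infinitely many curves in $X$
that are not peripheral in $X$. Any two of them cross and \emph{fill} $X$,
meaning that a curve of $S$ missing both can be isotoped off $X$.
\end{itemize}

\begin{lem}\label{l:leaf}
Suppose $\xi(S)=2$. Let $F$ be a finite set of curves and let $\alpha\in F$.
Then some curve $\beta\notin F$ is adjacent to $\alpha$ and to no other member
of $F$.
\end{lem}

\begin{proof}
Cutting along $\alpha$ leaves one piece $X$ of complexity one and at most one
other piece, a pair of pants. By (C3), the nonperipheral curves of $X$ give
infinitely many neighbors of $\alpha$, and a curve missing two of them must be
$\alpha$. Each member of $F\setminus\{\alpha\}$ thus misses at most one of them.
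So all but finitely many of them will serve as $\beta$.
\end{proof}

This reduces Theorem~\ref{t:low} to Theorem~\ref{t:thick}, which is proved
independently in Section~\ref{s:thick}.

\begin{proof}[Proof of Theorem~\ref{t:low}]
If $S$ is a sphere with at most three punctures, then $\Mod(S)$ is finite and
$\mC(S)$ is empty, so both conditions say that $\Gamma$ is empty. If $S$ is
$S_{1,0}$, $S_{1,1}$ or $S_{0,4}$, then $\Mod(S)$ is virtually a nonabelian free
group and $\mC(S)$ is infinite and edgeless, so both conditions say that
$\Gamma$ is edgeless.

Let $\xi(S)=2$. One implication is Theorem~\ref{t:kob}. For the other, assume
$A(\Gamma)\le\Mod(S)$ and induct on the number of vertices, the case of at most
one vertex being clear. If all degrees are at least two, then $\Gamma$ has
$2$--thick stars and Theorem~\ref{t:thick} applies.

Otherwise, let $v$ have degree at most one. Since
$A(\Gamma\setminus v)\le A(\Gamma)$, induction gives a set of curves $F$ that
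spans a copy of $\Gamma\setminus v$. If $v$ has a neighbor $\alpha\in F$, then
Lemma~\ref{l:leaf} supplies a curve for $v$. If $v$ is isolated, apply the lemma
to any $\alpha\in F$ to get $\beta$, and apply it again to
$\beta\in F\cup\{\beta\}$. The resulting curve lies outside $F$ and has no
neighbor in $F$, as required.
\end{proof}

\section{High complexity surfaces}\label{s:high}
For $m\ge0$, let $\Delta_m$ be the graph on the vertices
$x_1,\dots,x_6,q_1,\dots,q_m$ in which all pairs are adjacent \emph{except}
\[\{x_i,x_{i+1}\}\quad(1\le i\le5),\qquad
\{q_j,x_3\},\ \{q_j,x_4\}\quad(1\le j\le m).\]
Form $\Delta_m^+$ by adding two vertices $e$ and $f$, and making all new pairs
adjacent except $\{e,x_3\}$ and $\{f,x_4\}$; see Figure~\ref{f:graphs}. We will
show that $A(\Delta_m^+)$ contains $A(\Delta_{m+1})$, that a copy of $\Delta_m$
in $\mC(S)$ always extends to a copy of $\Delta_m^+$, and that
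$\Delta_0\le\mC(S)$. Throughout this section, $\xi(S)\ge4$.

\begin{figure}[htb]
\begin{tikzpicture}[scale=.95,every node/.style={inner sep=2pt}]
\foreach \i in {1,...,6} \node (a\i) at (\i,0) {$x_{\i}$};
\node (e) at (3,1) {$e$};
\node (f) at (4,1) {$f$};
\node (p) at (3.5,-1) {$q_1$};
\draw (a1)--(a2)--(a3)--(a4)--(a5)--(a6);
\draw (e)--(a3)--(p)--(a4)--(f);
\begin{scope}[xshift=7cm]
\foreach \i in {1,...,6} \node (b\i) at (\i,0) {$x_{\i}$};
\node (r) at (3.5,1) {$q_2$};
\node (s) at (3.5,-1) {$q_1$};
\draw (b1)--(b2)--(b3)--(b4)--(b5)--(b6);
\draw (b3)--(r)--(b4)--(s)--(b3);
\end{scope}
\end{tikzpicture}
\caption{The complements of $\Delta_1^+$ and $\Delta_2$. Lines join generators
that do not commute, or curves that cross.}
\label{f:graphs}
\end{figure}

\subsection{An algebraic lemma}
Let $H$ be a group with subgroups $C_i$, and consider the HNN extension
$G=\form{H,\,t_i\mid [t_i,C_i]=1}$. A word in the elements of $H$ and the letters
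$t_i^{\pm1}$ is \emph{reduced} if it has no subword $t_i^{\pm1}ht_i^{\mp1}$ with
$h\in C_i$. Every element of $G$ is represented by a reduced word. Britton's
lemma \cite[Section IV.2]{LS} says that $H$ embeds in $G$, and that a reduced
word involving some $t_i$ is nontrivial.

\begin{lem}\label{l:alg}
For every $m\ge0$, we have $A(\Delta_{m+1})\le A(\Delta_m^+)$.
\end{lem}

\begin{proof}
Write $q=q_{m+1}$ and $B=A(\Delta_m\setminus\{x_3,x_4\})$. Inside $B$, let
$L_3=\form{x_1,x_5,x_6}$ and $L_4=\form{x_1,x_2,x_6}$. Both groups in the lemma
are HNN extensions as above, with stable letters $x_3$ and $x_4$:
\[
\begin{array}{c|ccc}
G&H&C_3&C_4\\ \hline
A(\Delta_{m+1})&B\times\form{q}&L_3&L_4\\
A(\Delta_m^+)&B\times\form{e}\times\form{f}&L_3\times\form{f}&L_4\times\form{e}
\end{array}
\]
Let $\phi$ be the homomorphism that sends $q$ to $ef$ and fixes the other
generators. It is injective on $B\times\form{q}$. For $b\in B$, the element
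$\phi(bq^k)=be^kf^k$ lies in $L_3\times\form{f}$ only if $k=0$ and $b\in L_3$.
It lies in $L_4\times\form{e}$ only if $k=0$ and $b\in L_4$. Hence $\phi$ takes
reduced words to reduced words, and it is injective by Britton's lemma.
\end{proof}

\subsection{Two topological lemmas}

\begin{lem}\label{l:extend}
If $\Delta_m\le\mC(S)$, then $\Delta_m^+\le\mC(S)$.
\end{lem}

\begin{proof}
Realize the vertices of $\Delta_m$ by geodesics, so that adjacent vertices are
disjoint. Let $U$ and $U'$ be regular neighborhoods of $x_1\cup x_2$ and
$x_5\cup x_6$. Take them thin enough to be disjoint from each other and from
every $q_j$, and so that $U\cap x_4=U'\cap x_3=\varnothing$.

Some component $e$ of $\partial U$ has positive geometric intersection number
with $x_3$. Otherwise we could isotope $x_3$ off $\partial U$ by removing
innermost bigons. Then $x_3$ would either lie in $U$ and miss $x_4$, or lie
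outside $U$ and miss $x_2$, whereas it crosses both. In particular $e$ is
essential and nonperipheral, and by construction it misses every vertex of
$\Delta_m$ other than $x_3$.

Symmetrically, some component $f$ of $\partial U'$ crosses $x_4$ and no other
vertex of $\Delta_m$. The curves $e$ and $f$ are disjoint. They are distinct
from each other and from the vertices of $\Delta_m$, since no vertex of
$\Delta_m$ crosses $x_3$ alone or $x_4$ alone.
\end{proof}

\begin{lem}\label{l:chain}
We have $\Delta_0\le\mC(S)$.
\end{lem}

\begin{proof}
We need curves $x_1,\dots,x_6$ such that $x_i$ crosses $x_j$ exactly when
$|i-j|=1$; such curves are automatically distinct. Build $S$ by attaching
surfaces $X$, $X'$ and $Z$, each with one boundary circle, to the three boundary
circles of a pair of pants $P$. Here $\min(g,2)$ of the surfaces $X,X'$ are
one-holed tori, the rest are disks with three punctures, and $Z$ carries the
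remaining genus and punctures. Since $3g+n\ge7$, this is possible and $Z$ is not
an unpunctured disk. Call an arc \emph{essential} if it cuts off no unpunctured
disk.

Choose crossing curves $x_1,x_2$ in $X$, and an essential arc in $X$ that has
its ends on $\partial X$ and is disjoint from $x_1$. Close it up with an arc in
$P$ separating $\partial X'$ from $\partial Z$, and call the result $x_3$. There
is no bigon between $x_3$ and $\partial X$, so they cross. As $x_1$ and $x_2$
fill $X$ and $x_3$ misses $x_1$, it follows that $x_3$ crosses $x_2$. Construct
$x_6,x_5,x_4$ from $X'$ in the same way. Then $x_i$ and $x_j$ are disjoint for
$|i-j|\ge2$.

It remains to see that $x_3$ crosses $x_4$. Put $x_3$, $x_4$ and $\partial P$ in
pairwise minimal position. Then $x_3\cap P$ contains an essential arc with both
ends on $\partial X$, and $x_4\cap P$ contains one with both ends on
$\partial X'$. The first arc cuts $P$ into two annuli. If the second were
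disjoint from it, the second would lie in one of these annuli with both ends on
the same boundary circle, and so would be inessential.
\end{proof}

\subsection{The maximality argument}

\begin{proof}[Proof of Theorem~\ref{t:high}]
By Lemma~\ref{l:chain}, $\Delta_0\le\mC(S)$. The vertices $q_1,\dots,q_m$ form a
clique, so by (C2) there is a largest $m$ with $\Delta_m\le\mC(S)$.
Lemma~\ref{l:extend} gives $\Delta_m^+\le\mC(S)$. By Lemma~\ref{l:alg} and
Theorem~\ref{t:kob},
\[A(\Delta_{m+1})\le A(\Delta_m^+)\le\Mod(S),\]
while $\Delta_{m+1}\not\le\mC(S)$ by the choice of $m$.
\end{proof}

\begin{rem}
The clique $\{x_1,x_6,e,f,q_1,\dots,q_m\}$ of $\Delta_m^+$ shows that
$m\le\xi(S)-4$. So the example has at most $\xi(S)+3$ vertices, which is the
number used in \cite{KK16}, and for $\xi(S)=4$ it is $\Delta_1$. The same count
shows that the argument cannot start in complexity three. That case was left
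open in \cite{KK16}, and we make no claim about it.
\end{rem}

\section{Proof of Theorem~\ref{t:thick}}\label{s:thick}
Write $T_\alpha$ for the Dehn twist about a curve $\alpha$. We need four
classical facts about $\Mod(S)$, for $\xi(S)\ge1$.
\begin{itemize}
\item[(M1)] An abelian subgroup has torsion-free rank at most $\xi(S)$
\cite[Theorem A]{BLM}.
\item[(M2)] The centralizer of a pseudo-Anosov element is virtually cyclic
\cite{McCarthy,Ivanov}.
\item[(M3)] If $v$ has infinite order and is not pseudo-Anosov, then its
canonical reduction system $\sigma(v)$ is a nonempty finite set of curves, which
is preserved by the centralizer of $v$ \cite{BLM}, \cite[Chapter 13]{FM}.
\item[(M4)] The twist $T_\alpha$ has infinite order and commutes with every
mapping class fixing $\alpha$. Nonzero powers of $T_\alpha$ and $T_\beta$
commute if and only if $\alpha$ misses $\beta$ \cite[Chapter 3]{FM}.
\end{itemize}

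\begin{lem}\label{l:twist}
Let $\xi(S)=N\ge2$. Suppose that two subgroups $H_1,H_2\cong\Z^N$ of $\Mod(S)$
intersect in an infinite cyclic group $\form{v}$. Then a nonzero power of $v$ is
a nonzero power of a Dehn twist.
\end{lem}

\begin{proof}
By (M2), $v$ is not pseudo-Anosov. By (M3) we may choose $\alpha\in\sigma(v)$,
and the stabilizer of $\alpha$ in $H_i$ has finite index in $H_i$. This
stabilizer is a copy of $\Z^N$ that commutes with $T_\alpha$, so by (M1) it
contains a nonzero power of $T_\alpha$. As this holds for both $i$, some nonzero
power of $T_\alpha$ lies in $H_1\cap H_2=\form{v}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:thick}]
If $N=1$, then $\Gamma$ is edgeless by (M1), and so it embeds in the infinite
edgeless graph $\mC(S)$. Let $N\ge2$, and regard $A(\Gamma)$ as a subgroup of
$\Mod(S)$. Given a vertex $v$, choose $N$--cliques $K$ and $L$ with
$K\cap L=\{v\}$. Exponent sums show that $\form{K}\cong\form{L}\cong\Z^N$ and
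$\form{K}\cap\form{L}=\form{v}$. By Lemma~\ref{l:twist}, there is a curve
$\alpha_v$ such that $v$ and $T_{\alpha_v}$ have a common nontrivial power.

Distinct vertices $u$ and $v$ are a basis of a free abelian group if they are
adjacent, and a basis of a free group if they are not. In either case they have
no common nontrivial power, so $\alpha_u\ne\alpha_v$. By (M4), $\alpha_u$ misses
$\alpha_v$ exactly when $u$ and $v$ are adjacent. Thus $v\mapsto\alpha_v$ embeds
$\Gamma$ in $\mC(S)$ as an induced subgraph.
\end{proof}

\end{document}
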